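\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\AR}{\mathcal A}
\newcommand{\Oo}{\Omega^{\circ}}
\newcommand{\Lo}{\Lambda^{\circ}}

\begin{document}

\title[Regulous and arc-symmetric homeomorphisms]{Regulous and arc-symmetric homeomorphisms between real algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the regulous topology and the arc-symmetric topology remember of a real algebraic variety. In dimension at least two, an arbitrary bijection which is a homeomorphism for one of these Noetherian topologies is semialgebraic and is a homeomorphism for the Euclidean topology. For nonsingular varieties we characterize these bijections by their graphs. In dimensions two to six we deduce that the arc-symmetric topology of a compact nonsingular variety is equivalent to its diffeomorphism type, and we obtain a similar classification for the regulous topology. In contrast, over countable real closed fields all nonsingular irreducible surfaces are homeomorphic for the regulous topology.
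\end{abstract}

\maketitle

Let $X$ and $Y$ be real algebraic sets and let $h:X\to Y$ be a bijection. We assume that $h$ is a homeomorphism for one of the two Noetherian topologies which refine the Zariski topology in real algebraic geometry, and nothing else. The aim of this paper is to show that $h$ is then of algebraic nature, and to characterize the maps obtained in this way.

The question comes from algebraically closed fields. In characteristic zero, Bernard, Fichou, Monnier and Quarez \cite{BFMQ} compare the Zariski and the strong topologies for a given morphism. They prove that the continuous rational functions are the regular functions on the seminormalization, so that a seminormal variety is determined by its biregulous type. They relate this to Koll\'ar's problem of recovering a variety from its topological space alone \cite{Ko}. By Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS}, a Zariski homeomorphism between normal projective varieties of dimension at least two over uncountable fields of characteristic zero is induced by an isomorphism of schemes. Castle and O'Gorman \cite{CO} have recently treated quasi-projective varieties over uncountable algebraically closed fields of any characteristic.

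Over $\C$, the zero sets of continuous rational functions are thus the Zariski closed sets. Over $\R$, the zero sets of regulous functions \cite{KN,FHMM} define a finer topology, the \emph{regulous topology}. Its closed sets are the Zariski constructible sets which are closed for the Euclidean topology. Giving this topology on $X$ amounts to giving the spectrum of the ring of regulous functions as a topological space \cite{FHMM}. Still finer is the \emph{arc-symmetric topology} of Kurdyka \cite{Ku}, which separates the analytic sheets of an algebraic set. On an irreducible curve both are the cofinite topology, and they remember nothing. Our first result says that from dimension two on, they remember the Euclidean topology and the semialgebraic structure.

\begin{thmx}\label{thmA}
Let $X$ and $Y$ be real algebraic sets, of local dimension at least two at every point. Let $h:X\to Y$ be a homeomorphism for the regulous topology, or for the arc-symmetric topology. Then $h$ is semialgebraic, and it is a homeomorphism for the Euclidean topology.
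\end{thmx}

The sets may be singular, reducible and noncompact. The assumption on the local dimension is needed (Example \ref{ex-umbrella}). Note that no continuity statement of this kind holds over $\C$, because of the discontinuous field automorphisms.

For nonsingular varieties we obtain a characterization, which is the real counterpart of the reconstruction theorems above.

\begin{thmx}\label{thmB}
Let $h:X\to Y$ be a bijection between nonsingular real algebraic sets of dimension at least two.
\begin{enumerate}
\item[(i)] $h$ is a homeomorphism for the regulous topology if and only if it is a Euclidean homeomorphism with Zariski constructible graph.
\item[(ii)] $h$ is a homeomorphism for the arc-symmetric topology if and only if it is a Euclidean homeomorphism with semialgebraic arc-symmetric graph.
\end{enumerate}
\end{thmx}

The maps in (i) need not be rational in either direction. Homeomorphisms of odd degree, like $x\mapsto x^3$, play the part that purely inseparable morphisms play in positive characteristic. As a result the regulous topology forgets the function field, and what it retains is of a differential and homological nature. In low dimensions we can say exactly what this is.

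\begin{thmx}\label{thmC}
Let $X$ and $Y$ be compact nonsingular real algebraic sets of dimension $n$, with $2\leq n\leq 6$.
\begin{enumerate}
\item[(i)] $X$ and $Y$ are homeomorphic for the arc-symmetric topology if and only if they are diffeomorphic.
\item[(ii)] $X$ and $Y$ are homeomorphic for the regulous topology if and only if there is a diffeomorphism $X\to Y$ whose graph has an algebraic class in $H_n(X\times Y;\Z/2)$.
\end{enumerate}
For $n\geq 7$ both conditions remain sufficient, and each topology determines the PL type.
\end{thmx}

For instance, the exotic smooth structures on a closed $4$-manifold are distinguished by the Noetherian spaces attached to their algebraic models.

In \cite{KLOS} the reconstruction goes through linear equivalence of divisors, and in \cite{CO} through the Zilber trichotomy for structures definable in an algebraically closed field. In our situation the nonreal intersection points are invisible, so that one cannot even read off degrees. The next result shows that no argument valid over all real closed fields can succeed. It is a real analogue of a theorem of Wiegand and Krauter \cite{WK} on surfaces over finite fields.

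\begin{thmx}\label{thmD}
Any two nonsingular irreducible algebraic surfaces over countable real closed fields are homeomorphic for the regulous topology.
\end{thmx}

So the plane, the sphere and the torus over the real algebraic numbers have homeomorphic regulous spectra. We do not know what happens over uncountable real closed fields other than $\R$.

The proof of Theorem \ref{thmA} goes as follows. After the preliminaries of section \ref{sect-top}, a category argument shows that $h$ is continuous on a large subset of some chart, and sends hyperplanes into hypersurfaces of bounded degree. The restrictions of $h$ to finitely many lines then satisfy a functional equation, which forces them to be smooth by section \ref{sect-reg}. This allows us to differentiate the equation of the image of a hyperplane with respect to the hyperplane, and the derivative gives a rational formula for $h^{-1}$ (section \ref{sect-loc}). In section \ref{sect-homeo} we propagate this local algebraicity and prove Theorems \ref{thmA} and \ref{thmB}. Theorems \ref{thmC} and \ref{thmD} are proved in sections \ref{sect-class} and \ref{sect-count}.

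\section{The regulous and the arc-symmetric topologies}\label{sect-top}

We gather the properties shared by the two topologies, so as to treat them together. We then prove a first continuity statement for their homeomorphisms.

\vskip 3mm
{\bf Notation and terminology.}
We follow \cite{BCR} for algebraic sets, semialgebraic sets and Nash manifolds. Nonsingular algebraic sets and manifolds have pure dimension. Topological words without qualification refer to the Euclidean topology, and constructible means Zariski constructible. For $A\subset\R^N$ we denote by $A_\C$ the Zariski closure of $A$ in $\C^N$.

A semialgebraic set $A\subset \R^N$ is \emph{arc-symmetric} if every analytic arc $\gamma:(-1,1)\to\R^N$ with $\gamma((-1,0))\subset A$ is contained in $A$. These sets are closed, and they are the closed sets of a topology $\AR$. The closed constructible sets are the closed sets of the regulous topology $\CC$. An analytic arc is either contained in an algebraic set or meets it for isolated values of the parameter, so $\CC$-closed sets are $\AR$-closed. The letter $\tau$ stands for $\CC$ or $\AR$.

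\subsection{Reminder on the two topologies}

The topology $\tau$ is Noetherian, and a proper $\tau$-closed subset of a $\tau$-irreducible $\tau$-closed set has smaller dimension, see \cite{Ku} and \cite{FHMM}. Taking hyperplane sections, it follows that the dimension of a $\tau$-closed set equals its combinatorial dimension for $\tau$. Moreover a point $x$ of a $\tau$-closed set $Z$ is isolated if and only if $Z\setminus\{x\}$ is $\tau$-closed. Hence:

\begin{lem}\label{lem-inv}
A $\tau$-homeomorphism between $\tau$-closed sets preserves the dimension, the irreducibility and the isolated points of the $\tau$-closed subsets.
\end{lem}

Since $\tau$ is finer than the Zariski topology, a $\tau$-irreducible set has an irreducible Zariski closure.

\begin{defn}
A Nash submanifold $M\subset\R^K$ is \emph{$\AR$-connected} if it is connected. It is \emph{$\CC$-connected} if its Zariski closure is irreducible.
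\end{defn}

A connected Nash manifold is $\tau$-connected in both cases.

\begin{lem}\label{lem-conn}
Let $M$ be $\tau$-connected, let $U\subset M$ be open and nonempty, and let $\theta:M\to\R^N$ be a polynomial map. Then $\theta(U)$ and $\theta(M)$ have the same $\tau$-closure, and this closure is $\tau$-irreducible.
\end{lem}

\begin{proof}
For both assertions it suffices to see that, if $A$ is $\tau$-closed and $\theta^{-1}(A)$ has nonempty interior, then $\theta^{-1}(A)=M$. If $\tau=\AR$, using segments in analytic charts one sees that this interior is closed. If $\tau=\CC$, the set $\theta^{-1}(A)$ is closed and contains a nonempty Zariski open subset of $M$, which is dense.
\end{proof}

We use Bertini's theorem in the following form.

\begin{lem}\label{lem-bertini}
Let $A$ be an irreducible algebraic set of dimension at least two, let $z,z'\in A$ be nonsingular points and let $F\subset A_\C\setminus\{z,z'\}$ be finite. There is a real polynomial $Q$ which vanishes at $z$ and $z'$, with nonzero differential on $A$ at these points, which does not vanish at any point of $F$, and such that $A\cap\{Q=0\}$ is irreducible.
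\end{lem}

\begin{proof}
The polynomials of degree at most three vanishing at $z$ and $z'$ embed $A_\C\setminus\{z,z'\}$ in a projective space. A general one therefore cuts an irreducible hypersurface on $A_\C$, and satisfies the conditions at $z$, $z'$ and $F$. It can be chosen real. The hypersurface has a nonsingular real point, so its real points are Zariski dense.
\end{proof}

\begin{lem}\label{lem-curves}
Let $G\subset\R^K$ be a closed semialgebraic set.
\begin{enumerate}
\item $G$ is $\AR$-closed if every germ of Nash arc which lies in $G$ for $t<0$ lies in $G$ for $t>0$.
\item $G$ is $\CC$-closed if, for every irreducible algebraic curve $\Gamma$, the set $G\cap\Gamma$ is finite or cofinite in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given a germ of analytic arc, Artin approximation provides a Nash germ on which the finitely many polynomials describing $G$ have the same signs, on both sides of $0$.

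(2) By Noetherian induction it suffices to show that, for every irreducible algebraic set $A$, one of the sets $A\cap G$ and $A\setminus G$ has dimension less than $\dim A$. Otherwise each of them contains a neighborhood in $A$ of a nonsingular point. Applying Lemma \ref{lem-bertini} repeatedly, we get an irreducible curve through these two points and nonsingular at both, against the assumption.
\end{proof}

\subsection{Injective maps}

The following lemma is classical, see \cite{AK,Ku2}. We recall the proof since the argument is used again in section \ref{sect-homeo}.

\begin{lem}\label{lem-inj}
Let $\theta$ be a polynomial map which is injective on a set $Z\subset\R^K$.
\begin{enumerate}
\item If $Z$ is constructible, so is $\theta(Z)$.
\item If $Z$ is $\tau$-closed and $\theta_{|Z}$ is proper, then $\theta(Z)$ is $\tau$-closed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that the Zariski closure $A$ of $Z$ is irreducible. Let $B$ be the Zariski closure of $\theta(Z)$. The map $A_\C\to B_\C$ is generically finite. Outside a proper algebraic subset of $B$, the real fibers are contained in $Z$, and their cardinality has the parity of the degree. This degree is odd by injectivity, so $\theta(Z)$ contains a nonempty Zariski open subset of $B$. We conclude by induction on the dimension.

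(2) The set $\theta(Z)$ is closed, so the case $\tau=\CC$ follows from (1). Let $\gamma$ be a germ of Nash arc with $\gamma(t)=\theta(z(t))$ and $z(t)\in Z$ for $t<0$. The arc $z$ is semialgebraic and bounded. By Puiseux's theorem there is a smallest $r\geq1$ such that $z(-u^r)$, for $u>0$, extends to a Nash germ $\zeta(u)$. Then $\zeta(u)\in Z$ and $\theta(\zeta(u))=\gamma(-u^r)$ for all small $u$. If $r$ were even, $\zeta$ would be even by injectivity, contradicting the minimality of $r$. So $r$ is odd and Lemma \ref{lem-curves} applies.
\end{proof}

We say that a semialgebraic map defined on a Nash manifold is \emph{generically injective} if it is injective outside a nowhere dense semialgebraic subset.

\begin{lem}\label{lem-degree}
A proper and generically injective Nash map from a nonempty Nash manifold to a connected Nash manifold of the same dimension is surjective.
\end{lem}

\begin{proof}
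Some regular value has exactly one preimage, so the degree modulo two is nonzero.
\end{proof}

\subsection{Limits along semialgebraic parts of the graph}

\begin{lem}\label{lem-limit}
Let $h:X\to Y$ be a $\tau$-homeomorphism between $\tau$-closed sets $X\subset\R^N$ and $Y\subset\R^{N'}$. Let $S$ be a semialgebraic subset of the graph of $h$, of local dimension at least two at each of its points. If $(x_i,y_i)\in S$ and $x_i\to x$, then $y_i\to h(x)$.
\end{lem}

\begin{proof}
We may assume $h(x)=0$. Suppose that a subsequence of $(y_i)$ tends to $y_*\neq0$ in the sphere $\R^{N'}\cup\{\infty\}$. In a triangulation adapted to $S$ and $(x,y_*)$, this point is a vertex of an open simplex of dimension at least two contained in $S$. So there is a continuous injective semialgebraic map
$$(\xi,\eta):(0,1]\times[0,1]\to S$$
which tends to $(x,y_*)$ as $t\to0$, uniformly in the second variable $s$.

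The arcs $\eta(\cdot,s)$ are pairwise disjoint since $h$ is injective. Let $C_s$ be the Zariski closure of the germ of $\eta(\cdot,s)$ at $t=0$. It is an irreducible curve. As $C_0$ has finitely many half-branches at $y_*$, we can fix $s$ such that $C_s\neq C_0$. Let $q_0$ and $q_s$ be nonnegative polynomials with zero sets $C_0$ and $C_s$. For small $t$, the polynomial $q=q_s-q_0$ is positive at $\eta(t,0)$ and negative at $\eta(t,s)$. Comparing Puiseux orders, the same is true for large $r$ of the polynomial
$$Q=|y|^{2r}q+1\ \text{ if } y_*=\infty,\qquad Q=|y|^2q+|y-y_*|^{2r}\ \text{ otherwise}.$$
Hence $Q\circ\eta$ vanishes somewhere on $\{t\}\times[0,s]$ for every small $t$. The closed set $h^{-1}(Y\cap\{Q=0\})$ therefore contains $x$. But $Q(0)\neq0$.
\end{proof}

\section{Regularity for a functional equation}\label{sect-reg}

The following lemma is the analytic input of the paper. Its proof follows the scheme of J\'arai's regularity theory \cite{Ja}: the equation carries the behavior of the unknown functions at general points to every point.

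\begin{lem}\label{lem-reg}
Let $\lambda_1,\dots,\lambda_k$ be nonzero and pairwise nonproportional linear forms on $\R^n$, with $n\geq2$, and let $\Lambda\subset\R^n$ be open and nonempty. For each $j$ let $N_j\subset\R$ be countable, and let $f_j:\lambda_j(\Lambda)\setminus N_j\to\R$ be continuous and injective. Set
$$\Lo=\{z\in\Lambda\mid \lambda_j(z)\notin N_j\text{ for all }j\},\qquad F=(f_j\circ\lambda_j)_j:\Lo\to\R^k.$$
Assume that a nonzero polynomial vanishes on $F(\Lo)$. Then there are an index $j$ and a nonempty open set $\Lambda'\subset\Lambda$ such that $f_j$ extends to a $C^\infty$ function on $\lambda_j(\Lambda')$.
\end{lem}

\begin{proof}
Shrinking $\Lambda$, we may assume that the polynomial $R$ vanishing on $F(\Lo)$ has the smallest degree that can be achieved on a nonempty open subset. We discard the indices of the variables which do not occur in $R$. By minimality each $\partial_jR\circ F$ is nonzero on a dense open subset of $\Lo$. We choose a point where they are all nonzero, and replace $\Lambda$ by a small ball around it. By the implicit function theorem and the continuity of $F$, we have on $\Lo$
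\begin{equation}\label{eq-fe}
f_j(\lambda_j(z))=H_j\big((f_i(\lambda_i(z)))_{i\neq j}\big)\quad\text{for every }j.
\end{equation}
Here $H_j$ is analytic, and its arguments stay in a compact subset of its domain. We use repeatedly that, for $i\neq j$, the form $\lambda_i$ is not constant on the fibers of $\lambda_j$.

Let $t_0\in\lambda_j(\Lambda)$. Choose $z\in\Lambda$ with $\lambda_j(z)=t_0$ and $\lambda_i(z)\notin N_i$ for $i\neq j$. For $t\notin N_j$ tending to $t_0$, there are points $z_t\in\Lo$ tending to $z$ with $\lambda_j(z_t)=t$. By \eqref{eq-fe}, $f_j$ has a limit at $t_0$. So every $f_j$ extends continuously to the interval $\lambda_j(\Lambda)$, and \eqref{eq-fe} holds on $\Lambda$.

A continuous function on an interval which is injective outside a countable set is monotone, since otherwise it takes uncountably many values twice. By Lebesgue's theorem, $f_j$ is differentiable almost everywhere and $f_j'$ is locally integrable. Given $t_0$, we can now choose $z$ with $\lambda_j(z)=t_0$ such that $f_i$ is differentiable at $\lambda_i(z)$ for all $i\neq j$. Moving from $z$ along a vector $v$ with $\lambda_j(v)=1$, we see from \eqref{eq-fe} that $f_j$ is differentiable at $t_0$. So all the functions are differentiable everywhere, and on $\Lambda$
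\begin{equation}\label{eq-der}
f_j'(\lambda_j(z))=\sum_{i\neq j}B_{ij}(F(z))\,f_i'(\lambda_i(z)),
\end{equation}
with $B_{ij}$ analytic.

Assume that all the $f_i$ are of class $C^r$, with $r\geq0$. Fix $z_0\in\Lambda$ and a vector $w$ with $\lambda_j(w)=0$ and $\lambda_i(w)\neq0$ for $i\neq j$. In \eqref{eq-der} we put $z=z_0+tv+uw$, and we integrate in $u$ against a smooth function of integral one supported near $0$. After the change of variable $s=\lambda_i(z)$ in the $i$-th term, we get for small $t$
$$f_j'(\lambda_j(z_0)+t)=\sum_{i\neq j}\int K_i(t,s)f_i'(s)\,ds.$$
The kernel $K_i$ is of class $C^r$, and vanishes for $s$ outside a compact subset of $\lambda_i(\Lambda)$. Hence $f_j'$ is of class $C^r$, and the lemma follows by induction on $r$.
\end{proof}

\section{Local algebraicity}\label{sect-loc}

In this section $h:X\to Y$ is a $\tau$-homeomorphism between $\tau$-closed sets $X\subset\R^N$ and $Y\subset\R^{N'}$, and $\Sigma\subset X$ is a connected Nash manifold of dimension $n\geq2$. We denote by $Z$ the $\tau$-closure of $\Sigma$, and we set $Z'=h(Z)$. Both are $\tau$-irreducible of dimension $n$.

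A \emph{chart} is an open subset $\Omega$ of $\Sigma$, identified with an open ball of $\R^n$ by a Nash diffeomorphism. A subset $\Oo\subset\Omega$ is \emph{full} if its complement is a countable union of zero sets of nonzero polynomials on $\R^n$. If a connected Nash submanifold of $\Omega$ meets $\Oo$, the intersection is dense in it by Baire's theorem. In the case of a line, the intersection has countable complement.

\begin{prop}\label{prop-loc}
There are a chart $\Omega$, a full subset $\Oo$ and a Nash map $g:\Omega\to\R^{N'}$ such that $h=g$ on $\Oo$.
\end{prop}

The proof occupies the rest of the section.

\subsection{Continuity on a full subset}

\begin{lem}\label{lem-cont}
There are a chart $\Omega$ and a full subset $\Oo$ such that $h_{|\Oo}$ is continuous.
\end{lem}

\begin{proof}
Choose a chart $\Omega$ and a unit vector $e\in\R^N$ which is nowhere orthogonal to $\Omega$. For $x\in\Omega$, let $Z_x^\pm$ be the intersection of $Z$ with the sphere of radius one and center $x\pm e$. Then $Z_x^+\cap Z_x^-=\{x\}$. Since $n\geq2$, the point $x$ is isolated in neither set. By Lemma \ref{lem-inv}, the connected component of $h(x)$ in the semialgebraic set $h(Z_x^\pm)$ has positive diameter.

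For a sphere $S\subset\R^{N'}$ with rational center and radius, the set
$$T_S^\pm=\{x\in\Omega\mid h(Z_x^\pm)\cap S\neq\emptyset\}=\{x\in\Omega\mid Z_x^\pm\cap h^{-1}(Y\cap S)\neq\emptyset\}$$
is semialgebraic, because $h^{-1}(Y\cap S)$ is. Let $\Oo$ be a full subset avoiding the boundaries of these countably many sets.

Let $A_j$ be the set of $x\in\Oo$ such that $|h(x)|\leq j$ and the two components above have diameter greater than $1/j$. The $A_j$ cover $\Oo$, so after shrinking $\Omega$ we may assume that one of them is dense.

Let $x_i\in A_j$ tend to $x\in\Oo$, and let $y$ be a limit value of the bounded sequence $h(x_i)$. Suppose $y\notin h(Z_x^+)$. There is a rational ball of diameter less than $1/j$, containing $y$ in its interior, whose boundary $S$ avoids $h(Z_x^+)$. For infinitely many $i$ the component of $h(x_i)$ in $h(Z_{x_i}^+)$ meets this ball and is not contained in it, so that $x_i\in T_S^+$. As $x$ is not on the boundary of $T_S^+$, we get $x\in T_S^+$, a contradiction. Thus $y\in h(Z_x^+)$, and likewise $y\in h(Z_x^-)$. It follows that $y=h(x)$.

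So at every point of $\Oo$ the value of $h$ is its limit along the dense set $A_j$. This implies that $h_{|\Oo}$ is continuous.
\end{proof}

We fix $\Omega$ and $\Oo$ as in the lemma. We choose a linear map $q:\R^{N'}\to\R^n$ with finite fibers on $Z'$, and we set $\varphi=q\circ h:\Omega\to\R^n$.

\begin{lem}\label{lem-zar}
Let $A\subset\R^n$ be an affine subspace meeting $\Oo$, and let $B\subset\Omega$ be an open ball meeting $A$. The Zariski closures of $h(A\cap B\cap\Oo)$ and of $\varphi(A\cap B\cap\Oo)$ are irreducible of dimension $\dim A$, and do not depend on $B$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-conn}, the set $A\cap B\cap\Oo$ is $\tau$-dense in the $\tau$-closure of $A\cap\Omega$, which is $\tau$-irreducible of dimension $\dim A$. We conclude by Lemma \ref{lem-inv}.
\end{proof}

\subsection{The images of the hyperplanes}

We write $x=(x',x_n)\in\R^{n-1}\times\R$, and we identify $(a,b)\in\R^{n-1}\times\R$ with the hyperplane $L=\{x_n=a\cdot x'+b\}$. We call $L$ \emph{good} if it meets $\Oo$. All but countably many of the hyperplanes meeting $\Omega$ are good. For a good $L$, the ideal of $\varphi(L\cap\Oo)$ is generated by an irreducible polynomial $P_L$, by Lemma \ref{lem-zar}.

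\begin{lem}\label{lem-smooth}
There are an integer $D$, a nonempty open set $\Lambda$ of hyperplanes meeting $\Omega$, and a $C^\infty$ map $P$ from $\Lambda$ to the nonzero polynomials of degree at most $D$, such that
\begin{equation}\label{eq-inc}
P(L)(\varphi(x))=0\quad\text{for all }L\in\Lambda\text{ and }x\in L\cap\Oo.
\end{equation}
Moreover, on a dense subset of $\Lambda$ the hyperplane $L$ is good and $\deg P_L=D$.
\end{lem}

\begin{proof}
We first bound the degree. Let good hyperplanes $L_i$ tend to a good hyperplane $L$, with $\deg P_{L_i}\leq d$. After normalization, a subsequence of $(P_{L_i})$ tends to a nonzero polynomial. Every point of $L\cap\Oo$ is a limit of points of $L_i\cap\Oo$, so this polynomial vanishes on $\varphi(L\cap\Oo)$. Thus $\deg P_L\leq d$. By Baire's theorem, $\deg P_L$ is bounded on the good hyperplanes of some nonempty open set $\Lambda$. Let $D$ be its maximum, attained at $L_0$.

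Let $\nu:\R^n\to\R^{m+1}$ be given by all the monomials of degree at most $D$. We say that points $x_j\in\Oo$ are \emph{independent} if the vectors $\nu(\varphi(x_j))$ are linearly independent. For a good $L\in\Lambda$, any $m+1$ points of $L\cap\Oo$ are dependent, and there exist $m$ independent ones if and only if $\deg P_L=D$. In that case they determine $P_L$ by Cramer's rule.

We choose $2m$ points $x_j=(\xi_j,t_j)\in L_0\cap\Oo$ with the following properties, where $\ell_j$ is the vertical line through $x_j$:
\begin{itemize}
\item any $m$ of the points are independent;
\item $P_{L_0}\circ\varphi$ does not vanish identically on any $\ell_j\cap\Oo$.
\end{itemize}
This is possible. Indeed, the zero set of $P_{L_0}\circ q\circ h$ is a proper $\tau$-closed subset of $Z$, so it has dimension less than $n$. Hence the second property holds for all choices of points in a suitable ball of $L_0$. In this ball we choose the points one after the other. At each step $\varphi(x_j)$ has to avoid the zeros of finitely many polynomials not divisible by $P_{L_0}$, which Lemma \ref{lem-zar} allows.

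The hyperplane $(a,b)$ meets $\ell_j$ at height $\lambda_j(a,b)=a\cdot\xi_j+b$. These linear forms are pairwise nonproportional. Let $N_j$ be the countable set of heights of the points of $\ell_j\cap(\Omega\setminus\Oo)$, and define $\Lo$ as in Lemma \ref{lem-reg}. Shrinking $\Lambda$ around $L_0$, we may assume that for $L\in\Lo$ any $m$ of the points $L\cap\ell_j$ are independent. In particular $\deg P_L=D$ on $\Lo$.

Let $C_j$ be the Zariski closure of $h(\ell_j\cap\Oo)$, an irreducible curve. Since $h$ is injective, there is $L\in\Lo$ such that each $h(L\cap\ell_j)$ is a nonsingular point of $C_j$. We shrink $\Lambda$ around this hyperplane, and choose local Nash parametrizations $c_j$ of the curves. Then
$$h(\xi_j,t)=c_j(f_j(t))\quad\text{for }t\in\lambda_j(\Lambda)\setminus N_j,$$
with $f_j$ continuous and injective.

Let $J$ be a set of $m+1$ indices. By the two properties above, the polynomial $\det(\nu(q(y_j)))_{j\in J}$ does not vanish identically on $\prod_{j\in J}C_j$. The product of the arcs $c_j$ is Zariski dense in this product. Hence
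$$\Delta_J(s)=\det\big(\nu(q(c_j(s_j)))\big)_{j\in J}$$
is a nonzero Nash function on a box, and its zero set lies in an algebraic hypersurface. For $L\in\Lo$ it vanishes at $(f_j(\lambda_j(L)))_{j\in J}$, so Lemma \ref{lem-reg} applies to the indices in $J$. Applying it $m$ times, each time to indices not yet selected, we may assume that $m$ of the functions $f_j$ extend smoothly to $\lambda_j(\Lambda)$.

Cramer's rule for the corresponding $m$ points gives a smooth map $P$ such that $P(L)$ is a nonzero multiple of $P_L$ for $L\in\Lo$. We shrink $\Lambda$ so that $P$ does not vanish. If $x\in\Oo$ is on none of the lines $\ell_j$, then $\Lo$ is dense among the hyperplanes of $\Lambda$ through $x$, and \eqref{eq-inc} follows for this $x$. The remaining points are obtained by continuity.
\end{proof}

\subsection{A rational formula for the inverse}

We need an elementary remark. A semialgebraic subset of $\R^d\times\R^K$ of dimension at most $d$ is, locally over the complement of a nowhere dense semialgebraic subset of $\R^d$, a finite union of disjoint Nash graphs. Therefore:

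\begin{itemize}
\item[$(\dagger)$] if the graph of a continuous map, defined on a subset of $\R^d$, lies in a semialgebraic set of dimension at most $d$, then the map is the restriction of a Nash map near each point of its domain outside a nowhere dense semialgebraic set.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop-loc}]
Set $G(a,b,w)=P(a,b)(w)$. It is smooth in $(a,b)$ and polynomial in $w$. For a fixed $x\in\Oo$, the identity \eqref{eq-inc} reads $G(a,x_n-a\cdot x',\varphi(x))=0$. We differentiate it with respect to $a_i$, which requires no regularity of $\varphi$:
$$\partial_{a_i}G(L,\varphi(x))=x_i\,\partial_bG(L,\varphi(x)),\qquad 1\leq i\leq n-1.$$
Together with $x_n=a\cdot x'+b$, this gives
\begin{equation}\label{eq-inverse}
x=\Psi(L,\varphi(x))\quad\text{if }x\in L\cap\Oo\text{ and }\partial_bG(L,\varphi(x))\neq0,
\end{equation}
where $\Psi(L,\cdot)$ is a rational map built from the first derivatives of $P$ at $L$.

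The polynomials $\partial_bP$ and $P$ cannot be proportional on a nonempty open subset of $\Lambda$. Otherwise $P(a,b)$ would be independent of $b$ up to a factor, and $\varphi(B\cap\Oo)$ would lie in a hypersurface for some ball $B$, against Lemma \ref{lem-zar}. So there is a good $L_1\in\Lambda$ such that $\deg P_{L_1}=D$ and $\partial_bP(L_1)$ is not divisible by $P_{L_1}$. By Lemma \ref{lem-zar}, there are independent points $p_1,\dots,p_m\in L_1\cap\Oo$ with $\partial_bG(L_1,\varphi(p_j))\neq0$.

Let $L_j'\neq L_1$ be a hyperplane of $\Lambda$ through $p_j$, so close to $L_1$ that $\partial_bG(L'_j,\varphi(p_j))\neq0$. Let $\ell_j'\subset L_j'$ be a line through $p_j$ which is not contained in $L_1$. For $x\in\ell_j'\cap\Oo$ near $p_j$ we have $x=\Psi(L_j',\varphi(x))$, and $\varphi(x)$ lies on an algebraic curve. So $(\dagger)$ applies, with $d=1$, to the restriction of $\varphi$ to these points.

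The hyperplanes $L$ near $L_1$ such that all the points $L\cap\ell_j'$ belong to $\Oo$ form a dense set, and for them these points are independent. We pick such an $L$ for which the points $L\cap\ell'_j$ avoid the finite exceptional sets of $(\dagger)$. Near it, Cramer's rule yields a nowhere zero Nash map $\tilde P$. By \eqref{eq-inc} it is proportional to $P$ on a dense set, and hence everywhere. Shrinking $\Lambda$ and replacing $P$ by $\tilde P$, we may thus assume that $P$ is Nash. Then $\Psi$ is semialgebraic in $(L,w)$.

As above, there are $L=(a_0,b_0)\in\Lambda$ and $p\in L\cap\Oo$ with $\partial_bG(L,\varphi(p))\neq0$. We apply \eqref{eq-inc} and \eqref{eq-inverse} to the hyperplanes parallel to $L$. For $x\in\Oo$ near $p$, we find that $(x,\varphi(x))$ belongs to
$$\big\{(\Psi(a_0,b,w),w)\ \big|\ G(a_0,b,w)=0,\ \partial_bG(a_0,b,w)\neq0\big\},$$
where $b$ ranges over a small interval. This semialgebraic set has dimension at most $n$. Since $q$ has finite fibers on $Z'$, the graph of $h_{|\Oo}$ near $p$ also lies in a semialgebraic set of dimension at most $n$. We conclude by $(\dagger)$, replacing $\Omega$ by a smaller ball.
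\end{proof}

\section{Homeomorphisms between real algebraic varieties}\label{sect-homeo}

Proposition \ref{prop-loc} concerns a subset of one small ball, about whose position we know nothing. We show now that the Nash map found there controls $h$ on the whole of $\Sigma$, and we deduce the main results.

\subsection{Propagation}

We keep the notation of section \ref{sect-loc}.

\begin{prop}\label{prop-glob}
Assume that $\Sigma$ is open in $Z$. There are a nonsingular algebraic set $V$ of dimension $n$, a union $M$ of connected components of $V$, equal to $V$ if $\tau=\CC$, and polynomial maps $\alpha:M\to Z$ and $\beta:M\to Z'$ such that:
\begin{enumerate}
\item $h\circ\alpha=\beta$;
\item $\alpha$ is proper and generically injective;
\item $\Sigma\subset\alpha(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega$, $\Oo$ and $g$ be given by Proposition \ref{prop-loc}. Let $\pi=(\alpha,\beta)$ be a resolution of singularities of the Zariski closure of the graph of $g$, with source an irreducible nonsingular algebraic set $V$. The map $\pi$ is proper and generically injective. Replacing $V$ by the graph of $\pi$, we may assume that $\pi$ is polynomial. After shrinking $\Omega$, an open subset $U\subset V$ is mapped diffeomorphically onto the graph of $g$.

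Let $M=V$ if $\tau=\CC$, and let $M$ be the connected component containing $U$ if $\tau=\AR$. By Lemma \ref{lem-conn}, the $\tau$-closures of $\alpha(M)$ and $\beta(M)$ are $Z$ and $Z'$.

The map $\alpha:V_\C\to Z_\C$ is dominant between irreducible varieties of dimension $n$. So it is finite over the complement of a proper Zariski closed subset $E\subset Z_\C$. By Lemma \ref{lem-conn}, the open semialgebraic set
$$M_0=M\setminus\beta^{-1}\big(h(Z\cap E)\big)$$
is dense in $M$. We first prove (1) on $M_0$.

Let $z\in M_0$ and $x=h^{-1}(\beta(z))\in Z\setminus E$, and suppose $x\neq\alpha(z)$. The fiber $F\subset V_\C$ of $\alpha$ over $x$ is finite and does not contain $z$. Choose $z_0\in U\setminus(F\cup\{z\})$ with $\alpha(z_0)\in\Oo$. We claim that there are a real polynomial $Q$ without zeros on $F$, and a $\tau$-connected Nash manifold $H\subset M\cap\{Q=0\}$ containing $z$ and $z_0$.

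If $\tau=\CC$, this follows from Lemma \ref{lem-bertini}. If $\tau=\AR$, join $z$ to $z_0$ by a smooth embedded path in $M$. Its normal bundle is trivial of rank $n-1\geq1$. So there is a smooth function on the ambient space which vanishes on the path, and whose differential on $M$ does not vanish along it. We approximate this function in the $C^1$ sense near the path by a polynomial $Q$. After a small correction, $Q$ vanishes at $z$ and $z_0$ and has no zero on $F$. By the implicit function theorem, the path can be moved, with fixed ends, into the regular part of $M\cap\{Q=0\}$. We take for $H$ the connected component of this regular part which contains it.

Let $H_0\subset H\cap U$ be a connected semialgebraic open neighborhood of $z_0$ in $H$. Since $\alpha(H_0)$ meets $\Oo$, we have $h\circ\alpha=\beta$ on a dense subset of $H_0$. By Lemma \ref{lem-conn}, $h$ maps the $\tau$-closure of $\alpha(H)$ onto that of $\beta(H)$. Hence $x$ belongs to the $\tau$-closure of $\alpha(H)$. But $\alpha(H)$ is contained in
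$$E\cup\alpha(V_\C\cap\{Q=0\}),$$
which is Zariski closed by the choice of $E$, and which does not contain $x$. This contradiction proves (1) on $M_0$.

Lemma \ref{lem-limit}, applied to $S=\pi(M_0)$, now gives (1) on $M$. Applied to $S=\pi(M)$, it shows that $\pi(z_i)$ converges whenever $\alpha(z_i)$ does. So $\alpha$ is proper since $\pi$ is. By (1) the maps $\alpha$ and $\pi$ have the same fibers on $M$, whence (2). Finally (3) is Lemma \ref{lem-degree} applied to $\alpha^{-1}(\Sigma)\to\Sigma$.
\end{proof}

\subsection{Main results}

The following statement contains Theorem \ref{thmA}.

\begin{thm}\label{thm-sa}
Let $X$ and $Y$ be $\tau$-closed sets of local dimension at least two at every point. Every $\tau$-homeomorphism $h:X\to Y$ is a semialgebraic homeomorphism.
\end{thm}

\begin{proof}
We stratify $X$ by finitely many connected Nash manifolds. The strata $\Sigma_i$ which are open in $X$ have dimension at least two, and their union is dense. Let $(M_i,\alpha_i,\beta_i)$ be given by Proposition \ref{prop-glob} for $\Sigma_i$. The sets $\alpha_i(M_i)$ are closed, so they cover $X$. The graph of $h$ is thus the union of the sets $(\alpha_i,\beta_i)(M_i)$, and it is semialgebraic. The map $\coprod M_i\to X$ is proper and surjective, and its composition with $h$ is continuous. So $h$ is continuous, and the same argument applies to $h^{-1}$.
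\end{proof}

Theorem \ref{thmB} can be stated uniformly as follows.

\begin{thm}\label{thm-graph}
Let $h:X\to Y$ be a bijection between nonsingular algebraic sets of dimension at least two. The following properties are equivalent:
\begin{enumerate}
\item $h$ is a $\tau$-homeomorphism.
\item $h$ is a homeomorphism and its graph $G$ is $\tau$-closed.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). The two projections are proper and injective on $G$. If $Z\subset X$ is $\tau$-closed, then $h(Z)$ is the projection of $G\cap(Z\times Y)$, and it is $\tau$-closed by Lemma \ref{lem-inj}. The same holds for $h^{-1}$.

Assume (1). By Theorem \ref{thm-sa}, $h$ is a homeomorphism and $G$ is closed and semialgebraic. We check the criteria of Lemma \ref{lem-curves}. Let $(\gamma,\delta)$ be a nonconstant germ of Nash arc with $\delta(t)=h(\gamma(t))$ for $t<0$. The Zariski closure $C\subset X$ of $\gamma$ is an irreducible curve.

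Choose $\dim X-2$ polynomials vanishing on $C$, whose differentials on $X$ are independent at some point of $C$. Let $Z_0\subset X$ be their zero set, and let $Z_0^*\subset Z_0$ be the open subset where the differentials are independent. It is a Nash surface which contains all but finitely many points of $C$. We apply Proposition \ref{prop-glob} to the connected component $\Sigma$ of $Z_0^*$ containing $\gamma(t)$ for small $t<0$. We get a surface $M$ and maps $\alpha:M\to Z_0$ and $\beta=h\circ\alpha$.

Since $\alpha$ is generically injective, only finitely many of its fibers are infinite. Let $x\in Z_0^*$ have a finite fiber $\{z_1,\dots,z_k\}$. By properness, the preimage of a small disc around $x$ is a disjoint union of open neighborhoods of the $z_i$, each proper over the disc. Each of them maps onto the disc by Lemma \ref{lem-degree}, so $k\leq1$. Thus all but finitely many points of $C$ have at most one preimage in $M$.

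In particular, for small $t<0$, the point $\gamma(t)$ has exactly one preimage $z(t)$. Let $r\geq1$ be minimal such that $z(-u^r)$, for $u>0$, extends to a Nash germ $\zeta(u)$. For all small $u$ we have
$$\zeta(u)\in M,\qquad\alpha(\zeta(u))=\gamma(-u^r),\qquad\beta(\zeta(u))=\delta(-u^r).$$
If $r$ were even, $\zeta$ would be even by uniqueness of the preimage. So $r$ is odd, and $\delta(t)=h(\gamma(t))$ for small $t>0$. This proves that $G$ is $\AR$-closed.

Assume now $\tau=\CC$, and let $\Gamma$ be an irreducible curve such that $G\cap\Gamma$ is infinite. We take the arc $(\gamma,\delta)$ inside $G\cap\Gamma$. The Zariski closure $\tilde\Gamma$ of $\zeta$ is an irreducible curve contained in the algebraic set $M$, and $(\alpha,\beta)$ maps it into $G\cap\Gamma$. As $\alpha(\tilde\Gamma)\subset C$, this map is injective outside a finite set. By Lemma \ref{lem-inj} its image is an infinite constructible subset of $\Gamma$. So $G\cap\Gamma$ is cofinite in $\Gamma$.
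\end{proof}

The next example shows the role of the assumptions in the two theorems.

\begin{ex}\label{ex-umbrella}
\begin{enumerate}
\item Let $X_+=\{x^2=zy^2\}$ be the Whitney umbrella, and call handle the half-line $\{x=y=0,\ z<0\}$. A $\tau$-closed subset of $X_+$ either contains the $z$-axis, or meets the handle in finitely many isolated points. So every permutation of the handle, extended by the identity, is a $\tau$-homeomorphism. The assumption in Theorem \ref{thm-sa} thus bears on the local dimension, and not on the dimension of the irreducible components.
\item Let $X_-=\{x^2=-zy^2\}$ and $X=X_+\cup X_-$, which has local dimension two everywhere. Define $h$ as the identity for $z\leq0$ and as $(x,y,z)\mapsto(2x,y,4z)$ for $z\geq0$. On each umbrella it is a linear automorphism composed with a permutation of the handle, so it is a $\tau$-homeomorphism of $X$. Over the $z$-axis its graph is a broken line, so the graph is not arc-symmetric. Hence Theorem \ref{thm-graph} does not extend to all singular sets.
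\end{enumerate}
\end{ex}

\section{Classification of compact nonsingular varieties}\label{sect-class}

In this section homology has coefficients in $\Z/2$. For a compact nonsingular algebraic set $W$, a class in $H_*(W)$ is \emph{algebraic} if it is a sum of fundamental classes of algebraic subsets. Algebraic classes are stable under intersection products, and under pullback and pushforward by regular maps. They include the duals of the Stiefel--Whitney classes \cite[Chapters 11 and 12]{BCR}. We use three known results.

\begin{enumerate}
\item[(a)] A semialgebraic homeomorphism between compact Nash manifolds is isotopic to a PL homeomorphism between smooth triangulations \cite{SY}, \cite[Chapter III]{Sh}.
\item[(b)] In dimension at most six, a PL homeomorphism between closed smooth manifolds is homotopic to a diffeomorphism, since $PL/O$ is $6$-connected \cite{HM}.
\item[(c)] Let $u:M\to W$ be a smooth map from a closed manifold, bordant to a regular map from a compact nonsingular algebraic set. Then there are a nonsingular algebraic set $V$ and a diffeomorphism $V\simeq M$ under which $u$ is $C^\infty$ close to a regular map, as close as we wish \cite[Section 2.8]{AK}.
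\end{enumerate}

The next statement is a standard consequence of (c) and of the structure of unoriented bordism.

\begin{prop}\label{prop-approx}
Let $f:X\to Y$ be a diffeomorphism between compact nonsingular algebraic sets, whose graph has an algebraic class. Then $f$ can be approximated by diffeomorphisms with constructible graph.
\end{prop}

\begin{proof}
Set $W=X\times Y$ and $u=(\mathrm{id},f):X\to W$. We complete a homogeneous basis of the algebraic classes into a homogeneous basis of $H_*(W)$. We represent its elements by maps $u_i:M_i\to W$ from closed manifolds. For the algebraic classes, resolution of singularities allows us to take regular maps from nonsingular algebraic sets. By \cite{CF}, the map $u$ is bordant to a sum of maps $P_i\times M_i\to M_i\to W$, where the $P_i$ are closed manifolds, which may be taken algebraic.

Suppose that $P_i$ does not bound for some nonalgebraic index $i$. Take such an $i$ with $e=\dim M_i$ maximal, and a monomial $w$ in the Stiefel--Whitney classes with $w[P_i]\neq0$. The class $u_*(w(X)\cap[X])\in H_e(W)$ is a bordism invariant of $u$. It is algebraic, being the cap product of the pullback of $w(X)$ with the class of the graph.

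We now compute this invariant on the sum. The algebraic indices contribute algebraic classes. The nonalgebraic indices with $\dim M_j<e$ contribute zero. Those with $\dim M_j=e$ contribute $\sum w[P_j]\,(u_j)_*[M_j]$, which is not algebraic. This is a contradiction.

So $u$ is bordant to a regular map. By (c) it is approximated by a regular map $V\to X\times Y$, whose two components are diffeomorphisms. Its image is the graph of a diffeomorphism close to $f$. It is constructible by Lemma \ref{lem-inj}, applied to the graph of the regular map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $n\geq2$. If $X$ and $Y$ are diffeomorphic, they are Nash diffeomorphic \cite[Section 8.9]{BCR}, and a Nash diffeomorphism is an $\AR$-homeomorphism. The condition in (ii) is sufficient by Proposition \ref{prop-approx} and Theorem \ref{thm-graph}.

Conversely, let $h:X\to Y$ be a $\tau$-homeomorphism. By Theorem \ref{thm-sa} and (a), it is isotopic to a PL homeomorphism. If $n\leq6$, it is homotopic to a diffeomorphism $f$ by (b). If moreover $\tau=\CC$, the graph of $h$ is constructible by Theorem \ref{thm-graph}. It then differs from its Zariski closure by a set of dimension less than $n$, so its class is algebraic. This class is also the class of the graph of $f$.
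\end{proof}

\begin{ex}
\begin{enumerate}
\item For $d$ odd, the map $[x_i]\mapsto[x_i^d]$ is a regular homeomorphism from the real Fermat hypersurface of degree $d$ in $\PP^{n+1}(\R)$ onto a hyperplane. So a variety of general type can have the regulous topology of $\PP^n(\R)$.
\item Assume that all the homology classes of $X$ and $Y$ are algebraic. The same then holds for $X\times Y$ by the K\"unneth formula. So in dimensions two to six, $X$ and $Y$ have homeomorphic regulous spectra if and only if they are diffeomorphic.
\item By Theorem \ref{thm-sa}, a $\CC$-homeomorphism acts on homology, and it preserves the algebraic classes since it preserves the closed constructible sets. The three-dimensional torus has algebraic models on which not all classes are algebraic \cite[Section 11.3]{BCR}. Such a model is $\AR$-homeomorphic, but not $\CC$-homeomorphic, to the product of three circles.
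\end{enumerate}
\end{ex}

\section{Homeomorphisms over countable real closed fields}\label{sect-count}

In this section $X\subset R^N$ is a nonsingular irreducible algebraic surface over a real closed field $R$. We call \emph{central curve} an irreducible algebraic curve of $X$ deprived of its isolated points. The proper regulous closed subsets of $X$ are the finite unions of points and central curves. Two distinct central curves have a finite intersection.

The following lemma shows that no finite configuration of points and curves carries any information.

\begin{lem}\label{lem-ext}
Let $B\subsetneq X$ be an algebraic subset and let $F\subset B$ be finite and nonempty. There is a central curve $C$ with $C\cap B=F$.
\end{lem}

\begin{proof}
Enlarging $B$, we may assume that no point of $F$ is isolated in $B$. Let $g$ be a polynomial whose zero set in $X$ is $B$, and set $\rho=\prod_{a\in F}|x-a|^2$. At each $a\in F$ we choose a half-branch in $X\setminus B$. We take $r$ so large that $\rho^r/g^2$ tends to $0$ along each of them. Consider
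$$Q=\rho^rs-\lambda g^2,$$
where $\lambda>0$ and $s$ is a polynomial of degree at most two close to $1+|x|^2$. Then $Q$ is positive on $B\setminus F$, and takes both signs in every punctured neighborhood of a point $a\in F$. Small punctured discs are semialgebraically connected, so $a$ is a nonisolated zero of $Q$ in $X$.

Over $R[\sqrt{-1}]$, the linear system spanned by these polynomials embeds the open subset $\{\rho\neq0\}$ of the surface. By Bertini's theorem, a general $Q$ cuts an irreducible curve on it. The only real zeros of $\rho$ are the points of $F$. So the nonisolated zeros of $Q$ in $X$ form the required central curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
We argue by back and forth, in the spirit of \cite{WK}. Let $X$ and $X'$ be two surfaces as in the statement. Each has countably many points and central curves. A \emph{configuration} is a finite set of points and central curves which contains the intersection points of any two of its curves. It suffices to show that an incidence preserving bijection between configurations of $X$ and $X'$ can be extended so as to include a given point or a given central curve of $X$, and symmetrically for $X'$.

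A new point lies on at most one curve of the configuration. We send it to a new point of the corresponding curve, or to a new point lying on none of the curves.

Let $C$ be a new central curve. We first add a point of $C$, and the intersection points of $C$ with the curves of the configuration. Let $F'$ be the set of the images of the points of the configuration which lie on $C$. Let $B'$ be the Zariski closure of the union of the points and curves of the configuration in $X'$. We send $C$ to a central curve $C'$ with $C'\cap B'=F'$, given by Lemma \ref{lem-ext}.

In the limit we obtain a bijection $X\to X'$ which induces a bijection between the central curves. It is a homeomorphism for the regulous topology.
\end{proof}

\end{document}
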